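\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bN}{\mathbb{N}}
\DeclareMathOperator{\cl}{cl}

\title{Sharp $\chi$-binding exponents for\\ Boolean combinations of equivalence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boolean combinations of $k$ equivalence graphs are polynomially $\chi$-bounded. Adenwalla, Braunfeld, Sylvester, and Zamaraev used XORs to show that the exponent must be at least $\lfloor k/2\rfloor$. We prove that the smallest $\chi$-binding function for XORs of $k$ equivalence graphs is $\Theta_k(x^{\lceil k/2\rceil})$, and that for arbitrary Boolean combinations the optimal exponent is $(1-\Theta(k^{-1/3}))\binom{k}{\lfloor k/2\rfloor}$. We also find the exact exponent for every Boolean function whose true points form an antichain.
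\end{abstract}

\section{Introduction}

When a graph is assembled from a few perfect graphs, one may ask how far its chromatic number can be from its clique number. Gy\'arf\'as \cite{Gya} raised this question for unions and intersections. For unions it was recently settled by Cames van Batenburg, Chudnovsky, Cook, Davies, Kim, and Oum \cite{CCC}: the smallest $\chi$-binding function for unions of $k$ perfect graphs is $x^k$.

Adenwalla, Braunfeld, Sylvester, and Zamaraev \cite{ABSZ} considered general \emph{Boolean combinations}, in which a Boolean function decides the adjacency of two vertices from their adjacencies in $k$ given graphs. The basic case is that of \emph{equivalence graphs}, i.e., disjoint unions of cliques. Building on \cite{Gya}, they obtained the $\chi$-binding function $x^{2^{2k-1}}$ for Boolean combinations of $k$ equivalence graphs, and even of $k$ permutation graphs \cite[Section 5.3]{ABSZ}. For the class $\cB_k$ of XORs of $k$ equivalence graphs, they proved the lower bound $\Omega_k(x^{\lfloor k/2\rfloor})$, and $\Omega(x^2)$ when $k=3$ \cite[Section 5.4.1]{ABSZ}. Their later work with Hons \cite{ABHSZ} shows that $\chi$-boundedness is always polynomial in the wider setting of set-defined classes.

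The closest quantitative results are due to Janzer, Jin, Sudakov, and Wu \cite{JJSW}. Improving on \cite{KGKB}, they showed that for even $k$ the odd-intersection graph of a family of $k$-sets has \emph{fractional} chromatic number $O_k(\omega^{k/2})$. They also showed that these graphs are not $\chi$-bounded. Moreover, their variant of F\"uredi's delta-system lemma implies that $|V(G)|/\alpha(G)=O_k(\omega(G)^{k+1})$ for every Boolean combination $G$ of $k$ equivalence graphs. Hence the inequality $\chi\ge |V|/\alpha$, which underlies the lower bound of \cite{ABSZ}, cannot give an exponent superlinear in $k$.

\paragraph{XORs of equivalence graphs.}
After proving some partition lemmas in Section~\ref{sec:partition}, we show in Section~\ref{sec:xor} that for every $k$ the smallest $\chi$-binding function for $\cB_k$ is
\[
\Theta_k\bigl(x^{\lceil k/2\rceil}\bigr)
\]
(Theorem~\ref{th:xor}). Thus the lower bound of \cite{ABSZ} has the right order for even $k$ and for $k=3$, and is too small by a factor of $x$ for odd $k\ge5$.

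\paragraph{Antichain functions.}
In Section~\ref{sec:antichain}, we consider Boolean functions whose true points form an antichain. For each of them we determine the smallest $\chi$-binding function up to a constant factor (Theorem~\ref{th:antichain}). The exponent is an integer defined in terms of closure systems on $k$ points. The lower bound comes from structural Ramsey theory.

\paragraph{Arbitrary functions.}
In Section~\ref{sec:general}, we show that the optimal exponent for the class of all Boolean combinations of $k$ equivalence graphs is
\[
\bigl(1-\Theta(k^{-1/3})\bigr)\binom{k}{\lfloor k/2\rfloor}
\]
(Theorem~\ref{th:general}). This raises the lower bound on the exponent from $\lfloor k/2\rfloor$ to order $2^k/\sqrt k$, and the upper bound matches it up to the constant in the second-order term. In particular, an exponent exponential in $k$ is also necessary for cographs and permutation graphs.

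\section{Preliminaries}

Graphs are finite and simple, $\bN=\{1,2,\dots\}$, and $[k]=\{1,\dots,k\}$. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$.

\subsection{Boolean functions of equivalence graphs}

For $f:\{0,1\}^k\to\{0,1\}$, let $\cF$ be the family of subsets of $[k]$ whose indicator vectors are mapped to $1$. Giving $k$ equivalence graphs $H_1,\dots,H_k$ on a set $V$ amounts to giving each $v\in V$ \emph{coordinates} $v_1,\dots,v_k$, where $v_i$ names the component of $H_i$ containing $v$. Different vertices may have the same coordinates. The \emph{agreement set} of $u$ and $v$ is
\[
A(u,v)=\{i\in[k]: u_i=v_i\}.
\]
In the graph $f(H_1,\dots,H_k)$, distinct vertices $u,v$ are adjacent if and only if $A(u,v)\in\cF$. Let $\cX_f$ be the class of all such graphs, and let
\[
h_f(x)=\max\{\chi(G): G\in\cX_f,\ \omega(G)\le x\}.
\]
The class $\cX_f$ is hereditary. If $f\not\equiv0$, each of its graphs is an induced subgraph of members with arbitrarily large cliques, so requiring $\omega(G)=x$ gives the same maximum. Thus $h_f$ is the \emph{smallest $\chi$-binding function} for $\cX_f$. The class $\cB_k$ arises when $\cF$ consists of the sets of odd size.

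Vertices $u,v$ \emph{agree on} $S\subseteq[k]$ if $S\subseteq A(u,v)$. On any $U\subseteq V$ this is an equivalence relation, whose classes are the \emph{$S$-classes} of $U$. We say that $S$ \emph{determines} $C$ on $U$ if any two vertices of $U$ that agree on $S$ also agree on $C$.

\subsection{Closure systems}

A \emph{closure system} is an intersection-closed family $\cL\subseteq2^{[k]}$ with $[k]\in\cL$. The smallest member of $\cL$ containing $S$ is denoted by $\cl_\cL(S)$. A \emph{cover} of $S\in\cL$ is a minimal member of $\cL$ properly containing $S$. A vertex set $U$ \emph{respects} $\cL$ if $A(u,v)\in\cL$ for all $u,v\in U$. In that case $S$ determines $\cl_\cL(S)$ on $U$, and $U$ is independent if $\cF\cap\cL=\emptyset$.

For $\cG\subseteq2^{[k]}$ and $C\subseteq[k]$, put
\[
\cL[\cG,C]=\{X\in\cL: C\subseteq X,\text{ or $X\cap C$ contains no member of }\cG\}.
\]
This is again a closure system. If $U$ respects $\cL$, and every member of $\cG$ contained in $C$ determines $C$ on $U$, then $U$ respects $\cL[\cG,C]$.

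\section{Partition lemmas}\label{sec:partition}

In this section we develop the step that is iterated in all our upper bounds. Throughout, $G\in\cX_f$ and $U\subseteq V(G)$. We start with a standard observation from the delta-system method \cite{Fur,JJSW}.

\begin{lemma}\label{lem:list}
Let $\omega(G)\le x$ and $S\in\cF\setminus\{[k]\}$. Then $U$ can be partitioned into sets $U_i$, $i\in[k]\setminus S$, such that every $S$-class of $U_i$ contains at most $x$ of the $(S\cup\{i\})$-classes of $U_i$.
\end{lemma}
\begin{proof}
In each $S$-class of $U$ choose a maximal set $K$ whose pairwise agreement sets equal $S$. It is a clique, so $|K|\le x$. By maximality, each vertex $v$ of the class agrees with a vertex of $K$, possibly itself, in some coordinate $i\notin S$. Put $v$ in $U_i$ for one such $i$.
\end{proof}

Thus $O_k(x)$ parts suffice to make $S$ determine a larger set $C$. The next lemma shows that, if $S$ is chosen well, other subsets of $C$ can be made to determine $C$ at the cost of only a constant factor.

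\begin{lemma}\label{lem:merge}
Let $\emptyset\ne\cG\subseteq2^{[k]}$. For each $S\in\cG$, let $C_S\supseteq S$ and $x_S\in\bN$ be such that every $S$-class of $U$ contains at most $x_S$ of the $C_S$-classes. Then $U$ can be partitioned into sets $U_S$, $S\in\cG$, and each $U_S$ into at most $4^kx_S$ parts, so that on each of these parts every member of $\cG$ contained in $C_S$ determines $C_S$.
\end{lemma}
\begin{proof}
Define a directed multigraph, with loops, whose nodes are the pairs $(S,s)$ with $S\in\cG$ and $s$ an $S$-class of $U$. For all $S,S'\in\cG$ with $S'\subseteq C_S$ and every $C_S$-class $c$, add an arc of weight $1/x_S$ from $(S,s)$ to $(S',s')$, where $s$ and $s'$ are the classes containing $c$.

The total weight leaving any node is at most $2^k$. By averaging, every nonempty set of nodes has a node that receives weight at most $2^k$ from within the set. Removing such nodes one at a time gives an ordering in which every node receives weight at most $2^k$ from itself and later nodes.

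A vertex $v\in U$ lies in one node for each $S\in\cG$. Put $v$ in $U_S$ if the last of these nodes is the one for $S$. Now let $S'\in\cG$ with $S'\subseteq C_S$, and let $s'$ be an $S'$-class. Each $C_S$-class in $s'$ that meets $U_S$ gives its own arc of weight $1/x_S$ into $(S',s')$, starting at that node or a later one. So there are at most $2^kx_S$ such classes.

Say that two $C_S$-classes meeting $U_S$ conflict if they lie in a common $S'$-class for some $S'\in\cG$ with $S'\subseteq C_S$. Each class conflicts with fewer than $4^kx_S$ others. A greedy coloring of these classes gives the required partition of $U_S$.
\end{proof}

\begin{corollary}\label{cor:step}
Let $\omega(G)\le x$, let $U$ respect $\cL$, and let $\emptyset\neq\cG\subseteq\cF\setminus\{[k]\}$. Then $U$ can be partitioned into $O_k(x)$ parts with the following property. For each part there are $S\in\cG$ and $C\in\cL$ with $S\subsetneq C$ such that every member of $\cG$ contained in $C$ determines $C$ on that part.
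\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:list} to every $S\in\cG$ and take the common refinement, which has $O_k(1)$ parts. Each part comes with a coordinate $i_S\notin S$ for every $S\in\cG$. Apply Lemma~\ref{lem:merge} to it with $C_S=\cl_\cL(S\cup\{i_S\})$ and $x_S=x$.
\end{proof}

\section{XORs of equivalence graphs}\label{sec:xor}

In this section we find the order of the smallest $\chi$-binding function for $\cB_k$. The lower bound adapts Zykov's construction \cite{Zyk}. A \emph{$b$-fold coloring} gives each vertex a set of at least $b$ colors so that adjacent vertices get disjoint sets.

\begin{lemma}\label{lem:zykov}
For all $m,b,x\in\bN$ there is $G\in\cB_{2m-1}$ with $\omega(G)\le x$ such that every $b$-fold coloring of $G$ uses at least $bx^m$ colors.
\end{lemma}
\begin{proof}
We use induction on $m$, taking $K_x$ for $m=1$. Let $G$ be the graph for $(m,bx,x)$, so every $bx$-fold coloring of $G$ uses at least $N=bx^{m+1}$ colors. Let $G^*\in\cB_{2m-1}$ be the disjoint union of $x2^N$ copies of $G$, where vertices of different copies agree in no coordinate. A \emph{transversal} is a set of $x$ vertices from pairwise different copies.

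Define $G'\in\cB_{2m+1}$ on the pairs $(v,T)$, where $T$ is a transversal and $v\in T$, by giving $(v,T)$ the coordinates $v_1,\dots,v_{2m-1},v,T$. Distinct vertices $(v,T)$ and $(v',T')$ agree in exactly $2m$ coordinates if $v=v'$, in exactly one if $T=T'$, and otherwise in the same coordinates as $v$ and $v'$. Hence they are adjacent if and only if $T=T'$ or $vv'\in E(G^*)$.

Edges of the first kind join different copies, while edges of the second kind stay within a copy. So if two edges of a triangle are of one kind, then so is the third. It follows that all edges of a clique are of the same kind, and therefore $\omega(G')\le x$.

Suppose that $G'$ has a $b$-fold coloring with fewer than $N$ colors. For $v\in V(G^*)$, let $P(v)$ be the set of all colors used on the vertices $(v,T)$. Adjacent vertices of $G^*$ have disjoint sets $P(v)$, so each copy of $G$ has a vertex with $|P(v)|<bx$. By the pigeonhole principle, there is a transversal $T$ of such vertices that all have the same set $P(v)$. But the clique $\{(v,T):v\in T\}$ needs $bx$ colors from this set, a contradiction.
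\end{proof}

\begin{theorem}\label{th:xor}
For every $k\in\bN$ there is a constant $c_k$ such that the smallest $\chi$-binding function $h_k$ for $\cB_k$ satisfies
\[
x^{\lceil k/2\rceil}\le h_k(x)\le c_k\,x^{\lceil k/2\rceil}\qquad\text{for all }x\in\bN.
\]
\end{theorem}
\begin{proof}
An XOR with an edgeless graph changes nothing, so $\cB_{2m-1}\subseteq\cB_{2m}$. The lower bound thus follows from Lemma~\ref{lem:zykov} with $b=1$.

For the upper bound, note that $h_1(x)=x$, and put $h_0(x)=1$ for the class $\cB_0$ of edgeless graphs. Let $k\ge2$ and $G\in\cB_k$ with $\omega(G)\le x$. Apply Corollary~\ref{cor:step} with $U=V(G)$, $\cL=2^{[k]}$, and $\cG=\{\{1\},\dots,\{k\}\}$. On each of the $O_k(x)$ parts, two distinct coordinates $i,j\in C$ determine each other. So $H_i$ and $H_j$ coincide on that part and cancel in the XOR, and the part induces a graph in $\cB_{k-2}$. Hence $h_k(x)\le O_k(x)\cdot h_{k-2}(x)$.
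\end{proof}

\section{Antichain functions}\label{sec:antichain}

In this section $\cF$ is a nonempty antichain other than $\{[k]\}$. The two excluded antichains give only edgeless graphs and equivalence graphs, respectively. Define
\[
\rho(\cF)=\max_{\cL}\ \bigl|\{\cl_\cL(S):S\in\cF\}\bigr|,
\]
where $\cL$ ranges over the closure systems disjoint from $\cF$. We show that $\rho(\cF)$ is the exponent of $h_f$.

\subsection{Upper bound}

\begin{lemma}\label{lem:anti-upper}
We have $h_f(x)=O_k(x^{\rho(\cF)})$.
\end{lemma}
\begin{proof}
Let $G\in\cX_f$ with $\omega(G)\le x$. We build a rooted tree of pairs $(U,\cL)$, where $U$ respects $\cL$, starting from $(V(G),2^{[k]})$. If $\cG=\cF\cap\cL$ is empty, then $(U,\cL)$ is a leaf. Otherwise we apply Corollary~\ref{cor:step}, and each part $U'$, with its sets $S\subsetneq C$, gives a child $(U',\cL[\cG,C])$. The tree is finite because $S\in\cL\setminus\cL[\cG,C]$. Each node has $O_k(x)$ children, and the leaves partition $V(G)$ into independent sets. So it suffices to show that the height is at most $\rho(\cF)$.

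Consider a path from the root to a leaf, with closure systems $\cL_0\supsetneq\dots\supsetneq\cL_m$, and let $S_j\subsetneq C_j$ be the sets used to define $\cL_j$. Then $C_j\in\cL_j$. A member of $\cF\cap\cL_j$ contained in $C_j$ would have to equal $C_j$, which is impossible as $\cF$ is an antichain. Consequently $C_j$ is never removed, and $S_l\not\subseteq C_j$ for $l>j$. Thus $\cl_{\cL_m}(S_j)\subseteq C_j$, while $\cl_{\cL_m}(S_l)\not\subseteq C_j$ for $l>j$. So $S_1,\dots,S_m$ have distinct closures in $\cL_m$, and $m\le\rho(\cF)$.
\end{proof}

\subsection{Lower bound}

We use the Ramsey theorem for finite models of Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN}, in the form with set-valued functions given in \cite{EHN}. Fix finitely many function symbols of positive arities. A \emph{structure} is a finite linearly ordered set $B$ with a map $F:B^r\to2^B$ for each symbol $F$, where $r$ is its arity. A subset of $B$ is \emph{closed} if it contains the values of all functions at all its tuples; it is then itself a structure. An \emph{embedding} is an order-preserving injection $\varphi$ with $F(\varphi(\bar b))=\varphi(F(\bar b))$ for all $F$ and all tuples $\bar b$.

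\begin{theorem}[{\cite{HN}, \cite[Theorem 1.3]{EHN}}]\label{th:ramsey}
For all structures $Z,B$ and every $N\in\bN$ there is a structure $D$ with the following property. For every $N$-coloring of the embeddings $Z\to D$, there is an embedding $\psi:B\to D$ such that $\psi\circ\varphi$ has the same color for all embeddings $\varphi:Z\to B$.
\end{theorem}

By iterating the theorem, we can make one $D$ and one $\psi$ work for finitely many structures $Z$ simultaneously.

Structures that share a common closed subset, and are otherwise disjoint, can be \emph{glued}. We take their union, extend their orders to one linear order, and give empty values to all tuples not contained in one of the structures.

\begin{lemma}\label{lem:anti-lower}
Let $m=\rho(\cF)$. Then $h_f(x)\ge x^m$ for every $x\ge m^2$.
\end{lemma}
\begin{proof}
If $\cF=\{\emptyset\}$, then $m=1$ and $K_x\in\cX_f$. So assume $\emptyset\notin\cF$. Let $\cL$ attain $\rho(\cF)$, and list the closures of members of $\cF$ as $C_1,\dots,C_m$ in nondecreasing order of size. Choose $S_j\in\cF$ with $\cl_\cL(S_j)=C_j$, and choose $i_j\in C_j\setminus S_j$. Then
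\begin{equation}\label{eq:order}
S_l\not\subseteq C_j\qquad\text{for }l>j.
\end{equation}
Let $\cM$ consist of the members of $\cL$, the sets $S_1,\dots,S_m$, and all sets containing no member of $\cF$. Since $\cF$ is an antichain, $\cM$ is a closure system. Moreover, $\emptyset\in\cM$, $\cM\cap\cF=\{S_1,\dots,S_m\}$, and every member of $\cM$ properly containing $S_j$ lies in $\cL$ and so contains $i_j$.

\medskip\noindent\textbf{The graph of a structure.}
Take a symbol $F_{X,i}$ of arity $|X|$ for all $X\subseteq[k]$ and $i\in\cl_\cM(X)\setminus X$, and a symbol $\Lambda_j$ of arity $|S_j|$ for each $j\in[m]$. For a structure $D$ and $u\in D^k$, let $u_X$ be the subtuple indexed by $X$. Call $u$ \emph{admissible} if, for all these symbols,
\[
F_{X,i}(u_X)=\{u_i\},\qquad u_{i_j}\in\Lambda_j(u_{S_j}),\qquad|\Lambda_j(u_{S_j})|=x.
\]
Embeddings preserve admissibility. Let $G(D)\in\cX_f$ be the graph on the admissible tuples, with their entries as coordinates. The first condition ensures that all agreement sets lie in $\cM$. Hence, for admissible $u,w$ that agree on $S_j$,
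\begin{equation}\label{eq:adj}
A(u,w)=S_j\quad\Longleftrightarrow\quad u_{i_j}\ne w_{i_j}.
\end{equation}

\medskip\noindent\textbf{The clique number.}
We show that $\omega(G(D))\le x$ for every $D$; this is an easy analogue of Deza's theorem \cite{Dez}. Let $Q$ be a clique. The agreement set of any two distinct vertices of $Q$ is one of the incomparable sets $S_1,\dots,S_m$. If $Q$ is a single $S_j$-class for some $j$, then $|Q|\le x$ by \eqref{eq:adj} and admissibility.

Otherwise, let $P$ be any $S_j$-class of $Q$ and take $w\in Q\setminus P$. If distinct $u,u'\in P$ had $A(w,u)=A(w,u')=S_l$, then they would agree on $S_l$, giving $l=j$ and $w\in P$. So the sets $A(w,u)$, $u\in P$, are distinct, and $|P|\le m$. Since $Q$ is the union of the $m$ classes through any one of its vertices, $|Q|\le m^2\le x$.

\medskip\noindent\textbf{A tree of structures.}
For $0\le j\le m$ and each word $a\in[x]^j$, we construct a structure $B_a$ containing distinct elements $v_1,\dots,v_k$, together with sets $B_a(X)\subseteq B_a$ for $X\in\cL$. Writing $v=(v_1,\dots,v_k)$, we maintain two properties.
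\begin{enumerate}
\item[(i)] The only nonempty values at tuples from $\{v_1,\dots,v_k\}$ are $F_{X,i}(v_X)=\{v_i\}$ and, for $l\le j$, the value $\Lambda_l(v_{S_l})$, which is an $x$-element set containing $v_{i_l}$.
\item[(ii)] The sets $B_a(X)$ are closed and increase with $X$, and $v_i\in B_a(X)$ if and only if $i\in X$.
\end{enumerate}
For the empty word, take the elements $v_1<\dots<v_k$ with the values prescribed by (i), and put $B_a(X)=\{v_i:i\in X\}$.

Suppose $B_a$ is defined, where $a\in[x]^{j-1}$. Put $P=B_a(C_j)$ and $R=\{v_i:i\in S_j\}$. The set $R$ is closed by (i), because $S_j$ belongs to $\cM$ and contains no other $S_l$. Glue $x$ copies $P^1,\dots,P^x$ of $P$ along $R$, and let $z^b$ be the copy of $v_{i_j}$ in $P^b$. Now change the value $\Lambda_j(v_{S_j})$ from $\emptyset$ to $\{z^1,\dots,z^x\}$, and call the result $Z_a$.

For $b\in[x]$, form $B_{ab}$ by gluing $B_a$ and $Z_a$, identifying $P$ with $P^b$. The two structures differ there only in the value $\Lambda_j(v_{S_j})$, which we take from $Z_a$. Put
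\[
B_{ab}(X)=\begin{cases}B_a(X)\cup Z_a&\text{if }S_j\subseteq X,\\ B_a(X)&\text{otherwise.}\end{cases}
\]
Property (i) is preserved. For (ii), in the first case $C_j\subseteq X$, so $Z_a\cap B_a=P\subseteq B_a(X)$. Hence the union is closed and contains no additional $v_i$. In the second case $v_{S_j}$ is not a tuple from $B_a(X)$, so the structure on $B_a(X)$ is unchanged.

We have $B_{ab}(C_j)=Z_a$, and by \eqref{eq:order} this structure is unchanged in all later steps. So for every $a\in[x]^m$ and $j\in[m]$,
\begin{equation}\label{eq:embed}
\text{some embedding $Z_{a_1\dots a_{j-1}}\to B_a$ fixes $v_{S_j}$ and sends $z^{a_j}$ to $v_{i_j}$.}
\end{equation}
Also, $v$ is admissible in $B_a$ by (i).

\medskip\noindent\textbf{The chromatic number.}
Let $B$ be the disjoint union of the structures $B_a$, $a\in[x]^m$, and let $v^a$ be the tuple $v$ of $B_a$. Take $D$ from Theorem~\ref{th:ramsey}, applied to $B$ and all the structures $Z_a$ simultaneously, with $N=2^{x^{m+1}}$. We show that any proper coloring of $G(D)$ with colors from $[x^m]$ uses all of them.

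Let $a\in[x]^{j-1}$, and let $\varphi:Z_a\to D$ be an embedding. For $b\in[x]$, let $\Gamma_b(\varphi)$ be the set of colors of the admissible tuples $u$ with $u_{S_j}=\varphi(v_{S_j})$ and $u_{i_j}=\varphi(z^b)$. These $x$ sets are pairwise disjoint by \eqref{eq:adj}. Color $\varphi$ with the sequence $(\Gamma_1(\varphi),\dots,\Gamma_x(\varphi))$, and let $\psi:B\to D$ be the embedding given by Theorem~\ref{th:ramsey}.

Let $a,a'\in[x]^m$ first differ in position $j$. By \eqref{eq:embed} and the choice of $\psi$, the colors of $\psi(v^a)$ and $\psi(v^{a'})$ belong to the terms with indices $a_j$ and $a'_j$ of one and the same sequence. So these colors differ, and $\chi(G(D))\ge x^m$.
\end{proof}

Lemmas~\ref{lem:anti-upper} and~\ref{lem:anti-lower} together give the following.

\begin{theorem}\label{th:antichain}
If $\cF$ is a nonempty antichain other than $\{[k]\}$, then $h_f(x)=\Theta_k(x^{\rho(\cF)})$.
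\end{theorem}

For example, let $k\ge2$ and join two vertices when they are adjacent in exactly one $H_i$. Then $\cF$ consists of the singletons, and the exponent is $k-1$. Indeed, the supersets of $\{1,2\}$ give $k-1$ closures. Conversely, a minimal closure of a singleton has at least two elements and is the closure of each of them.

\section{Arbitrary functions}\label{sec:general}

Let $e(k)$ be the infimum of all $e$ such that $h_f(x)=O_k(x^e)$ for every $k$-variable Boolean function $f$. In this section we estimate $e(k)$ for large $k$. Write $W=\binom{k}{\lfloor k/2\rfloor}$.

\subsection{Lower bound}

\begin{lemma}\label{lem:large}
There is an antichain $\cF\subseteq2^{[k]}\setminus\{[k]\}$ with $\rho(\cF)\ge(1-O(k^{-1/3}))W$.
\end{lemma}
\begin{proof}
Choose $t$ with $k^{1/3}\le N=2^t<2k^{1/3}$. Fix $T\subseteq[k]$ of size $t$, and put $r=\lfloor(k-t)/2\rfloor$. List the proper subsets of $T$ as $Y_1,\dots,Y_{N-1}$ in nonincreasing order of size, and let
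\[
\cF=\{X\cup Y_j: 1\le j<N,\ X\subseteq[k]\setminus T,\ |X|=r+j\}.
\]
If $X\cup Y_j\subseteq X'\cup Y_l$ are two members, then $j\le l$ and $Y_j\subseteq Y_l$. This forces $j=l$ and $X=X'$, so $\cF$ is an antichain.

The supersets of $T$ form a closure system disjoint from $\cF$. In it, the closure of $X\cup Y_j$ is $X\cup T$, which determines $X$ and hence $j$. Therefore
\[
\rho(\cF)=\sum_{j=1}^{N-1}\binom{k-t}{r+j}\ge(N-1)\bigl(1-O(N^2/k)\bigr)\binom{k-t}{r}.
\]
Finally, $N\binom{k-t}{r}\ge W$, and both $1/N$ and $N^2/k$ are $O(k^{-1/3})$.
\end{proof}

\subsection{Upper bound}

We refine the proof of Lemma~\ref{lem:anti-upper} by keeping track of cliques inside classes. For a nonempty vertex set $U$ of a graph in $\cX_f$, let $\omega_U(S)$ be the largest size of a clique contained in an $S$-class of $U$. This number cannot increase when $U$ shrinks or $S$ grows.

\begin{lemma}\label{lem:dichotomy}
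Let $U$ respect $\cL$, let $S\in(\cF\cap\cL)\setminus\{[k]\}$, and let $\omega_U(S)\le2^q$ for an integer $q\ge0$. Then $U$ can be partitioned into $O_k(q+1)$ parts $U'$, each satisfying one of the following.
\begin{enumerate}
\item[(a)] For some cover $C$ of $S$ and integer $0\le p\le q$, we have $\omega_{U'}(C)\le2^p$, and every $S$-class of $U'$ contains at most $2^{q-p+1}$ of its $C$-classes.
\item[(b)] For two distinct covers $C,C'$ of $S$, every $S$-class of $U'$ contains at most $2^q$ of its $C$-classes and at most $2^q$ of its $C'$-classes.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $S$-class $s$ of $U$ and each cover $C$ of $S$, let $K(s,C)$ be a largest clique in $s$ in which any two vertices from different $C$-classes have agreement set $S$. Call $v\in s$ \emph{$C$-free} if it agrees with no vertex of $K(s,C)$ on a cover of $S$ other than $C$.

Let $c\subseteq s$ be a $C$-class, let $Q\subseteq c$ be a clique of $C$-free vertices, and write $K=K(s,C)$. A vertex of $Q$ and a vertex of $K\setminus c$ agree on no cover of $S$, so their agreement set is $S$. Comparing $K$ with the clique $(K\setminus c)\cup Q$ gives
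\begin{equation}\label{eq:exchange}
|Q|\le|K\cap c|.
\end{equation}

If $v\in s$ is $C$-free for some $C$, choose one such $C$ and label $v$ with $(C,p)$, where $p=\lceil\log_2|K(s,C)\cap c|\rceil$ and $c$ is the $C$-class of $v$. By \eqref{eq:exchange}, $p$ is well defined, and the set $U'$ of vertices with this label has $\omega_{U'}(C)\le2^p$. Each $C$-class in $s$ that meets $U'$ contains more than $2^{p-1}$ of the at most $2^q$ vertices of $K(s,C)$. Thus (a) holds.

For the remaining vertices, fix a cover $C_0$. Such a vertex $v\in s$ agrees with a vertex of $K(s,C_0)$ on a cover $C\neq C_0$, and with a vertex of $K(s,C)$ on a cover $C'\ne C$. Label $v$ with $(C,C')$. Both cliques have size at most $2^q$, so the vertices with this label satisfy (b).
\end{proof}

\paragraph{The partition tree.}
Let $G\in\cX_f$ with $\omega(G)\le2^n$, and assume $[k]\notin\cF$. We again build a tree of pairs $(U,\cL)$, where $U\neq\emptyset$ respects $\cL$. The root is $(V(G),2^{[k]})$, and a pair is a leaf if $\cF\cap\cL=\emptyset$.

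At any other pair, let $\cG$ be the family of \emph{minimal} members of $\cF\cap\cL$. Apply Lemma~\ref{lem:dichotomy} to each $S\in\cG$ with $q_S=\lceil\log_2\omega_U(S)\rceil$, and take the common refinement. On each resulting part, assign to every $S\in\cG$ a cover $C_S$, an integer $p_S$, and a \emph{witness} $Z_S\in\cL$ according to the first of the following cases that applies.
\begin{description}
\item[Type 1.] If (a) holds, put $C_S=Z_S=C$ and $p_S=p$.
\item[Type 2.] If (b) holds and one of the two covers contains a member of $\cG\setminus\{S\}$, let $C_S$ be that cover, $Z_S$ that member, and $p_S=0$.
\item[Type 3.] Otherwise, put $C_S=C$, $Z_S=C'$, and $p_S=0$. Here $S$ is the only member of $\cG$ contained in $Z_S$.
\end{description}
Apply Lemma~\ref{lem:merge} to the part with $x_S=2^{q_S-p_S+1}$. For each $S\in\cG$ this gives at most $4^kx_S$ children, each with closure system $\cL[\cG,C_S]$. We say that the step to such a child has \emph{cost} $q_S-p_S$.

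At each node, the sum of $2^{-\mathrm{cost}}$ over the children is at most $(n+2)^{O_k(1)}$. Every step shrinks $\cL$, so the height is at most $2^k$. Hence the sum of $2^{-\text{total cost}}$ over all root-to-leaf paths is also at most $(n+2)^{O_k(1)}$. The leaves partition $V(G)$ into independent sets, so
\begin{equation}\label{eq:cost}
\chi(G)\le(n+2)^{O_k(1)}\,2^M,
\end{equation}
where $M$ is the largest total cost of a root-to-leaf path.

Fix such a path $(U_0,\cL_0),(U_1,\cL_1),\dots$. Let $\cG_j,S_j,C_j,Z_j,p_j,q_j$ be the data of step $j$, so that $\cL_j=\cL_{j-1}[\cG_j,C_j]$. In types 2 and 3 we have $C_j\not\subseteq Z_j$. We record three properties.
\begin{enumerate}
\item[(P1)] Every member of $\cL_j$ containing $S_j$ or $Z_j$ contains $C_j$.
\item[(P2)] If $S_j\subsetneq S_l$ or $Z_j\subseteq S_l$, then $l>j$.
\item[(P3)] No member of $\cF\cap\cL_j$ is a proper subset of $C_j$. In types 2 and 3, none is a subset of $Z_j$.
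\end{enumerate}
Property (P1) follows from the definition of $\cL_j$. For (P2), suppose $l\le j$. Minimality of $S_l$ rules out $S_j\subsetneq S_l$, and hence also $Z_j\subseteq S_l$ in types 1 and 3. In type 2 it forces $Z_j=S_l$. This is false for $l=j$, and for $l<j$ it contradicts $S_l\notin\cL_l$. For (P3), such a member would contain a member of $\cG_j$ lying in $C_j$, and would therefore contain $C_j$, which is impossible.

By (P1), the sets $S_j$ and the witnesses $Z_j$ of types 2 and 3 lie in $\cL_{j-1}\setminus\cL_j$. So the $S_j$ are pairwise distinct, and so are these witnesses. The witnesses of type 1 are pairwise distinct by (P3), since $C_j=C_l$ with $j<l$ would give $S_l\subsetneq C_j$. Thus any set is the witness of at most two steps.

For $t\in[n]$, let $J_t=\{j:p_j<t\le q_j\}$. The total cost of the path is $\sum_{t=1}^n|J_t|$. Fix $t$, and put $\cS=\{S_j:j\in J_t\}$ and $\cZ=\{Z_j:j\in J_t\}$.

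\begin{lemma}\label{lem:marks}
The families $\cS$ and $\cZ$ are disjoint. Moreover, for each $X\in\cS\cup\cZ$ one can mark at most two elements outside $X$ so that the following holds. If $X\subsetneq Y$ are in $\cS\cup\cZ$ and not both in $\cZ$, then $Y$ contains an element marked for $X$.
\end{lemma}
\begin{proof}
For $S_j$, mark an element of $C_j\setminus S_j$ and, if $S_j\subsetneq Z_j$, also an element of $Z_j\setminus S_j$. For a witness $Z_j$ of type 2 or 3, mark an element of $C_j\setminus Z_j$. Let $j,l\in J_t$.

If $S_j\subsetneq S_l$, then $l>j$ by (P2), and so $C_j\subseteq S_l$ by (P1).

If $Z_j\subseteq S_l$, then likewise $l>j$ and $C_j\subseteq S_l$. If step $j$ had type 1, then
\[
\omega_{U_{l-1}}(S_l)\le\omega_{U_j}(C_j)\le2^{p_j},
\]
so $q_l\le p_j<t$, contrary to $l\in J_t$. Hence it has type 2 or 3, and $S_l$ contains the element marked for $Z_j$. In particular, $Z_j\ne S_l$.

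Finally, let $S_l\subsetneq Z_j$. Then $l\le j$ by (P3). If $l<j$, then $Z_j\in\cL_l$, so $C_l\subseteq Z_j$ by (P1). If $l=j$, then $Z_j$ contains the second element marked for $S_j$.
\end{proof}

We now bound $|J_t|$ by a weighted version of Lubell's random chain argument \cite{Lub}.

\begin{lemma}\label{lem:count}
If $k$ is sufficiently large, then $|J_t|\le(1-\frac1{11}k^{-1/3})W$.
\end{lemma}
\begin{proof}
Put $d=k^{1/3}$, $r=k^{3/5}$, and $\delta_j=\bigl||Z_j|-|S_j|\bigr|$. Let $\Delta_j$ be the family of subsets of $[k]$ that contain a member of $\cF\cap\cL_{j-1}$ but no member of $\cF\cap\cL_j$. These families are pairwise disjoint. By (P3), in types 1 and 3 the family $\Delta_j$ includes every $Y$ with $S_j\subseteq Y\subsetneq Z_j$. In type 2 it includes every $Y\subsetneq C_j$ containing $S_j$ or $Z_j$. In all cases $|\Delta_j|\ge2^{\delta_j}-1$, so at most $2^k/(2^d-1)$ steps have $\delta_j>d$.

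By Hoeffding's inequality, at most $2^{k+1}\exp(-2r^2/k)$ steps have $\bigl||S_j|-k/2\bigr|>r$. Discard both kinds of steps from $J_t$. The remaining set $J$ satisfies $|J_t|\le|J|+O(W/k)$.

Call $j\in J$ \emph{central} if $\bigl||S_j|-k/2\bigr|\le d$. Let $\cS'=\{S_j:j\in J\}$, and let $\cZ'$ be the set of witnesses of central steps. Members of $\cZ'$ have sizes within $2d\le r$ of $k/2$, so they have at most $5d$ different sizes. Give weight $1$ to each member of $\cS'$ and weight $1/(5d)$ to each member of $\cZ'$.

Form a maximal chain by adding the elements of $[k]$ in uniformly random order. Call $X\in\cS'\cup\cZ'$ \emph{clean} if it lies on the chain and none of the next $\lfloor2r\rfloor$ elements added is marked for $X$. This has probability at least $(1-\eta)/\binom{k}{|X|}$, where
\[
\eta=\frac{4r}{k/2-r}=O(k^{-2/5}).
\]
By Lemma~\ref{lem:marks}, if two distinct sets are clean, then both lie in $\cZ'$. So the clean sets have total weight at most $1$. Taking expectations gives
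\[
\sum_{j\in J}\frac{W}{\binom{k}{|S_j|}}+\frac{|\cZ'|}{5d}\le\frac{W}{1-\eta}.
\]

Every term of the sum is at least $1$. For a noncentral step it is at least $1+(2-o(1))d^2/k\ge1+1/d$, by the usual estimate for binomial coefficients near the middle. Also, $|\cZ'|$ is at least half the number of central steps. Thus the left-hand side is at least $(1+\frac1{10d})|J|$. Since $\eta=o(1/d)$, the lemma follows.
\end{proof}

\begin{theorem}\label{th:general}
There is an absolute constant $c$ such that, for all sufficiently large $k$,
\[
\bigl(1-c\,k^{-1/3}\bigr)\binom{k}{\lfloor k/2\rfloor}\le e(k)\le\Bigl(1-\frac1{12}k^{-1/3}\Bigr)\binom{k}{\lfloor k/2\rfloor}.
\]
\end{theorem}
\begin{proof}
The lower bound follows from Lemmas~\ref{lem:anti-lower} and~\ref{lem:large}. For the upper bound, let $G\in\cX_f$ with $\omega(G)\le x$, and put $n=\lceil\log_2x\rceil$ and $E=(1-\frac1{11}k^{-1/3})W$. If $[k]\notin\cF$, then $M\le nE$ by Lemma~\ref{lem:count}, and \eqref{eq:cost} gives $\chi(G)=O_k(x^{E+1})$.

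If $[k]\in\cF$, then every $[k]$-class is a clique. So $V(G)$ splits into $x$ sets, each meeting every $[k]$-class at most once. Deleting $[k]$ from $\cF$ does not change the graphs induced by these sets, and hence $\chi(G)=O_k(x^{E+2})$. For large $k$ we have $E+2\le(1-\frac1{12}k^{-1/3})W$.
\end{proof}

Every equivalence graph is a cograph, and every cograph is a permutation graph. Combining Theorem~\ref{th:general} with the bound $x^{2^{2k-1}}$ from \cite{Gya,ABSZ}, we obtain the following.

\begin{corollary}
For Boolean combinations of $k$ cographs, and for Boolean combinations of $k$ permutation graphs, the optimal exponent of a polynomial $\chi$-binding function is $2^{\Theta(k)}$.
\end{corollary}

\section{Conclusions}

We have determined the order of $h_f$ for XOR and for all antichain functions, and the largest exponent over all functions up to the constant in its second-order term. We have not determined the exponent of every individual function. In particular, we do not know whether it is always an integer, or whether $e(k)$ is attained exactly by an antichain function. For Boolean combinations of $k$ permutation graphs, the optimal exponent lies between $\Omega(2^k/\sqrt k)$ and $2^{2k-1}$, and the base of its exponential growth remains open.

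\begin{thebibliography}{99}

\bibitem{ABHSZ} S.~Adenwalla, S.~Braunfeld, T.~Hons, J.~Sylvester, and V.~Zamaraev. Set-defined graph classes: $\chi$-boundedness meets tropical algebra. arXiv:2607.23754, 2026.

\bibitem{ABSZ} S.~Adenwalla, S.~Braunfeld, J.~Sylvester, and V.~Zamaraev. Boolean combinations of graphs. arXiv preprint, December 2024.

\bibitem{CCC} W.~Cames van Batenburg, M.~Chudnovsky, L.~Cook, J.~Davies, S.~Kim, and S.~Oum. On the chromatic number of the union of comparability graphs. arXiv:2606.09415, 2026.

\bibitem{Dez} M.~Deza. Solution d'un probl\`eme de Erd\H{o}s--Lov\'asz. \emph{J. Combin. Theory Ser. B} 16 (1974), 166--167.

\bibitem{EHN} D.~M.~Evans, J.~Hubi\v{c}ka, and J.~Ne\v{s}et\v{r}il. Ramsey properties and extending partial automorphisms for classes of finite structures. \emph{Fund. Math.} 253 (2021), 121--153. arXiv:1705.02379.

\bibitem{Fur} Z.~F\"uredi. On finite set-systems whose every intersection is a kernel of a star. \emph{Discrete Math.} 47 (1983), 129--132.

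\bibitem{Gya} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.} 19 (1987), 413--441.

\bibitem{HN} J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il. All those Ramsey classes (Ramsey classes with closures and forbidden homomorphisms). \emph{Adv. Math.} 356 (2019), 106791.

\bibitem{JJSW} B.~Janzer, Z.~Jin, B.~Sudakov, and K.~Wu. Sunflowers and Ramsey problems for restricted intersections. arXiv:2504.15264, 2025.

\bibitem{KGKB} R.~King, D.~Gosset, R.~Kothari, and R.~Babbush. Triply efficient shadow tomography. arXiv:2404.19211, 2024.

\bibitem{Lub} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory} 1 (1966), 299.

\bibitem{Zyk} A.~A.~Zykov. On some properties of linear complexes. \emph{Mat. Sbornik} 24 (1949), 163--188.

\end{thebibliography}

\end{document}
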